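# The model structure on G-diagrams, one arrow at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dotto and Moi proved that the G-diagrams in a G-model category form a cofibrantly generated, equivariantly enriched model category. We give a short proof whose only equivariant input is that the stabilizer of an arrow fixes its source and target. It needs weaker hypotheses and works for any discrete group. We then give a short proof of their criterion for equivariant excision, and remove its presentability hypothesis.

## 1. Introduction

### 1.1 The theorem

Let a discrete group $G$ act on a small category $I$. Let $\mathcal C$ be a bicomplete category that is enriched, tensored and cotensored over simplicial sets.

A *$G$-diagram* is a functor $X\colon I\to\mathcal C$ with maps $g\colon X_i\to X_{gi}$ that are unital, associative, and satisfy $g\circ X(\alpha)=X(g\alpha)\circ g$. Maps of $G$-diagrams are natural transformations commuting with every $g$. The resulting category $\mathcal C^I_G$ has all limits and colimits, computed pointwise. The value $X_i$ lies in the category $\mathcal C^{G_i}$ of objects with an action of the stabilizer $G_i$.

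Give $\mathrm{sSet}^H$ the fixed-point model structure, whose cofibrations are the monomorphisms. Suppose that $\mathcal C^H$ has a model structure for every $H\le G$, subject to the following conditions.

* **(Gen)** $\mathcal C^H$ is cofibrantly generated, with generating cofibrations $\mathcal I_H$ and generating trivial cofibrations $\mathcal J_H$.
* **(Enr)** $\mathcal C^H$ is an $\mathrm{sSet}^H$-model category. That is, for a cofibration $k\colon A\to B$ in $\mathrm{sSet}^H$ and a fibration $p\colon x\to y$ in $\mathcal C^H$, the corner map $\langle k,p\rangle\colon x^B\to x^A\times_{y^A}y^B$ is a fibration, and is trivial if $k$ or $p$ is.
* **(Res)** If $g^{-1}Lg\le H$, restriction $\mathcal C^H\to\mathcal C^L$ along $l\mapsto g^{-1}lg$ preserves cofibrations, fibrations and weak equivalences.

A map $f$ of $G$-diagrams has a property *pointwise* if each $f_i$ has it in $\mathcal C^{G_i}$.

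**Theorem A.** *The category $\mathcal C^I_G$ has a cofibrantly generated $\mathrm{sSet}^G$-enriched model structure whose weak equivalences and fibrations are the pointwise ones. Each evaluation $\mathrm{ev}_i\colon\mathcal C^I_G\to\mathcal C^{G_i}$ has a left adjoint $F_i$, and*
$$\mathcal I=\bigcup_iF_i\,\mathcal I_{G_i},\qquad \mathcal J=\bigcup_iF_i\,\mathcal J_{G_i}$$
*generate the cofibrations and the trivial cofibrations. Every cofibration is a pointwise cofibration.*

This contains the main theorem of Dotto and Moi [DM, Theorem 2.6]. They take $G$ finite, and their *$G$-model categories* satisfy (Gen), (Enr) and the following axiom.

* **(Bis)** For $H,L\le G$ and every finite set $\Lambda$ with commuting free left $L$- and right $H$-actions, $\Lambda\otimes_H(-)\dashv\hom_L(\Lambda,-)$ is a Quillen adjunction.

Axiom (Bis) implies (Res). Indeed, restriction along an injection $\varphi\colon L\to H$ is $H\otimes_H(-)$, with $L$ acting on the left through $\varphi$. It is also $\hom_H(H,-)$, with $L$ acting on the right. So it is both left and right Quillen. It preserves weak equivalences because each of them is a trivial cofibration followed by a trivial fibration.

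### 1.2 Previous proofs

Dotto and Moi pass to the Grothendieck construction $G\rtimes I$ and introduce the bisets $\hom_{G\rtimes I}(i,j)$. They identify $\mathrm{ev}_jF_i$ with a biset tensor product by a Kan extension calculation, using translation categories and coset representatives [DM, Lemma 2.8]. They then apply (Bis), Kan's transfer theorem and an enriched version of that theorem.

Drummond-Cole and Hackney [DH, Theorem 2.3] give a convenient form of the transfer theorem for functors with both adjoints. It takes as a hypothesis that the associated monad is left Quillen. For $G$-diagrams, this hypothesis is what the biset calculation establishes.

Gu [Gu] gives another proof, using the Dwyer–Kan and Farjoun theory of orbits. It covers the fixed-point structures on simplicial sets, categories, acyclic categories and posets.

I know of no earlier proof of the general theorem that avoids the biset calculation.

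### 1.3 What is new

1. **The proof.** The Grothendieck construction, the bisets, the quotients by group actions and the Kan extension calculation are all replaced by one tautological bijection, (1) below. No transfer theorem is quoted. What remains is the usual small object argument, which is already used when $G$ is trivial. The whole proof is §2.
2. **The hypotheses.** The group may be infinite, and (Res) is strictly weaker than (Bis).
3. **Excision.** Sections 3 and 4 are not needed for Theorem A. They reprove the homotopy invariance of homotopy limits and colimits, and the excision criterion [DM, Theorem 3.23]. A retract argument replaces the infinite iteration in [DM] and removes its presentability hypothesis.

No result of [DM] is used.

## 2. Proof of Theorem A

We use three textbook facts.

* **(S1)** The small object argument [Ho, 2.1.14]. Let $\mathcal K$ be a set of maps in a cocomplete category, with domains small relative to the relative $\mathcal K$-cell complexes. Then every map factors functorially as a relative $\mathcal K$-cell complex followed by a map with the right lifting property against $\mathcal K$.
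* **(S2)** In a cofibrantly generated model category, the domains of the generating (trivial) cofibrations are small relative to all (trivial) cofibrations [Ho, 2.1.16].
* **(S3)** The tensor, cotensor and mapping-space forms of the enrichment axiom are equivalent [Ho, 4.2.2].

### Families

Regard a $G$-set $S$ as a discrete category, and call the objects of $\mathcal C^S_G$ *families*. They are the functors on the action groupoid of $S$. Evaluation at orbit representatives is therefore an equivalence
$$\mathcal C^S_G\simeq\prod_{[x]\in S/G}\mathcal C^{G_x}.$$
So $\mathcal C^S_G$ is a model category. By (Res) for conjugations, its cofibrations, fibrations and weak equivalences are the pointwise ones.

For a $G$-map $q\colon S'\to S$, reindexing $(q^*c)_x=c_{q(x)}$ preserves all three classes. This is (Res) for the inclusions $G_x\le G_{q(x)}$.

### The key lemma

Let $O$ and $M$ be the $G$-sets of objects and arrows of $I$, with source and target maps $s,t\colon M\to O$. Let $\mathrm{ev}\colon\mathcal C^I_G\to\mathcal C^O_G$ be the forgetful functor. Its left adjoint is the ordinary free diagram functor
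$$(Fc)_j=\coprod_{\alpha\colon i\to j}c_i .$$
Arrows of $I$ act by composition, and $g$ carries the summand $\alpha$ to the summand $g\alpha$ by $g\colon c_i\to c_{gi}$. To see the adjunction, note that maps $f_i\colon c_i\to X_i$ extend uniquely to a natural transformation, given by $X(\alpha)f_i$ on the summand $\alpha$. The extension is equivariant exactly when $f$ is.

**Lemma 1.** *If $u$ is a (trivial) cofibration in $\mathcal C^O_G$, then so is $\mathrm{ev}\,Fu$.*

*Proof.* A map of families $\mathrm{ev}\,Fc\to d$ is an equivariant choice of a map $c_i\to d_j$ for each arrow $i\to j$. In other words, there is a natural bijection
$$\mathcal C^O_G(\mathrm{ev}\,Fc,\;d)\;\cong\;\mathcal C^M_G(s^*c,\;t^*d).\tag{1}$$
Hence $\mathrm{ev}\,Fu$ lifts against a map $p$ if and only if $s^*u$ lifts against $t^*p$.

Suppose that $u$ is a cofibration, $p$ is a fibration, and one of them is trivial. Then the same is true of $s^*u$ and $t^*p$, so the lift exists in the model category $\mathcal C^M_G$. ∎

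The description of free diagrams through source and target is classical for internal categories [MaMo, V.7]. The functor $F$ also appears in [DM, §2.3], after the model structure has been built. The point here is to solve the lifting problem in families indexed by arrows.

### The model structure

Evaluation $\mathcal C^O_G\to\mathcal C^{G_i}$ is a projection from a product. Its left adjoint $E_i$ inserts initial objects in the other factors, so it preserves (trivial) cofibrations. Put $F_i=FE_i$, which is left adjoint to $\mathrm{ev}_i$.

By adjunction, the maps with the right lifting property against $\mathcal I$ are the pointwise trivial fibrations. For $\mathcal J$ they are the pointwise fibrations. Define the cofibrations by the left lifting property against pointwise trivial fibrations. The retract and two-out-of-three axioms are immediate, and one lifting axiom holds by definition.

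Since $\mathrm{ev}$ preserves colimits, Lemma 1 gives:

> (∗) Relative $\mathcal I$-cell complexes are pointwise cofibrations. Relative $\mathcal J$-cell complexes are pointwise trivial cofibrations.

We have $\mathrm{Hom}(F_ia,-)=\mathrm{Hom}(a,\mathrm{ev}_i(-))$, and $\mathrm{ev}_i$ preserves colimits. So (∗) and (S2) show that (S1) applies to $\mathcal I$ and to $\mathcal J$.

A relative $\mathcal I$-cell complex is a cofibration. A relative $\mathcal J$-cell complex lifts against all fibrations, so it is a cofibration, and it is a weak equivalence by (∗). This gives both factorizations.

For the other lifting axiom, factor a trivial cofibration as $f=pj$, with $j$ a relative $\mathcal J$-cell complex and $p$ a fibration. Then $p$ is trivial, so $f$ lifts against $p$. Hence $f$ is a retract of $j$ and lifts against all fibrations.

In the same way, every cofibration is a retract of a relative $\mathcal I$-cell complex. By (∗) it is a pointwise cofibration.

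### The enrichment

The mapping object is $\int_i\mathrm{Map}(X_i,Y_i)$ with the conjugation action. For $A\in\mathrm{sSet}^G$, the tensor and cotensor are $i\mapsto A\otimes X_i$ and $i\mapsto X_i^A$, with the diagonal and conjugation structures. The usual adjunction isomorphisms for $\mathcal C^I$ are equivariant by naturality.

Let $k$ be a cofibration in $\mathrm{sSet}^G$ and $p$ a fibration in $\mathcal C^I_G$. Then
$$\langle k,p\rangle_i=\langle\mathrm{res}^G_{G_i}k,\;p_i\rangle .$$
By (Enr) this is a fibration, and it is trivial if $k$ or $p$ is. By (S3), Theorem A is proved. ∎

**Example: (Res) does not imply (Bis).** Let $G=L_1\times L_2$ with both factors of order two, and let $\mathcal F=\{1,L_1\}$. Give each $\mathrm{sSet}^H$ the standard model structure detected on the fixed points of those subgroups of $H$ that lie in $\mathcal F$. Its cofibrations are the monomorphisms whose new simplices have stabilizers in $\mathcal F$, and (Gen), (Enr) and (Res) hold. The point is cofibrant in $\mathrm{sSet}^{L_1}$ but not in $\mathrm{sSet}^{L_2}$. So the biset of the isomorphism $L_1\cong L_2$ violates (Bis).

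## 3. Homotopy limits and colimits

From now on $G$ is finite. Our hypotheses pass to subgroups, so each result below also applies to subgroups of $G$.

A *weight* is a $G$-diagram of simplicial sets. We give weights the model structure of Theorem A, starting from the fixed-point model structures. For a weight $A$ on $I$, a weight $B$ on $I^{op}$, and $X\in\mathcal C^I_G$, define objects of $\mathcal C^G$ by
$$\{A,X\}=\int_iX_i^{A_i},\qquad B\otimes_IX=\int^iB_i\otimes X_i .$$

**Lemma 2.** *For $A$ cofibrant and $X$ fibrant, $\{A,X\}$ is fibrant. For $B$ cofibrant and $X$ pointwise cofibrant, $B\otimes_IX$ is cofibrant. Both constructions preserve weak equivalences between such objects, in each variable.*

*Proof.* Let $k$ be a cofibration of weights, $p$ a fibration of diagrams, and $u$ a cofibration in $\mathcal C^G$. There is an adjunction
$$\mathcal C^G(c,\{A,X\})\cong\mathrm{sSet}^I_G(A,\mathrm{Map}(c,X)).$$
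So $u$ lifts against the corner map of $\{k,p\}$ if and only if $k$ lifts against the corner map of $\mathrm{Map}(u,p)$. By (Res) and (Enr), the latter is a pointwise fibration, trivial if $u$ or $p$ is. Hence the former is a fibration, trivial if $k$ or $p$ is. Ken Brown's lemma [Ho, 1.1.12] now gives the claims about $\{A,X\}$.

The argument for $\otimes_I$ is dual, with a pointwise cofibration in place of $p$. Brown's argument then needs factorizations into a pointwise cofibration followed by a weak equivalence, and Theorem A supplies these. ∎

Call a weight *free* if, for each $n$, its nondegenerate $n$-simplices form a subdiagram isomorphic to $F\Gamma_n$ for some family of sets $\Gamma_n$. Free weights are cofibrant, because the $n$-skeleton is obtained from the previous one by attaching $F(\Gamma_n\times\partial\Delta^n\to\Gamma_n\times\Delta^n)$.

The Bousfield–Kan weights $N(I/-)$ and $N(-/I)^{op}$ are free, on the nondegenerate simplices whose structure arrow is an identity. They define $\mathrm{holim}$ and $\mathrm{hocolim}$. So **$\mathrm{holim}$ preserves weak equivalences of fibrant $G$-diagrams, and $\mathrm{hocolim}$ preserves those of pointwise cofibrant ones**. This is [DM, Corollary 2.22].

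Call a weight $A$ on a poset *supported* if it consists of subcomplexes of one simplicial $G$-set, and each simplex $x$ has a least index $U$ with $x\in A_U$, its *support*. Such a weight is free on its nondegenerate simplices, each placed at its support. So it is cofibrant.

## 4. Equivariant excision

### 4.1 Statement

Let $\mathcal C$ and $\mathcal D$ be pointed and satisfy the hypotheses of §1.1. Fix a finite $G$-set $J$ and put $T=J\sqcup\{+\}$. Let $P$ be the poset of subsets of $T$, with subposets $P_0$ of nonempty subsets and $P_1$ of proper subsets.

A *cube* is a $G$-diagram on $P$. A fibrant cube $Z$ is *cartesian* if $Z_\emptyset\to\mathrm{holim}_{P_0}Z$ is a weak equivalence of $G$-objects. A pointwise cofibrant cube $X$ is *cocartesian* if $\mathrm{hocolim}_{P_1}X\to X_T$ is one. For other cubes, first take a replacement.

Define posets and a weight on $P$ by
$$Q_U=\{S:\emptyset\ne S\subseteq U\}\ \ (U\ne T),\qquad Q_T=P_1,\qquad W_U=N(Q_U^{op}).$$
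Then $W_T$ is a subdivided simplex with boundary $\bigcup_{U\ne T}W_U$. The quotient is the permutation sphere $S^J$, which defines $\Sigma^J$ and $\Omega^J$ as in [DM, §1.3]. If $\omega d$ denotes the cube with $d$ at $T$ and zero elsewhere, then
$$\{W,\omega d\}=\Omega^Jd.$$

Let $\Phi\colon\mathcal C\to\mathcal D^G$ be a simplicial functor with $\Phi(*)=*$. It acts on $H$-objects and on $G$-diagrams through the diagonal action. Assume that it is a *homotopy functor*, meaning that each $\mathcal C^H\to\mathcal D^H$ preserves weak equivalences between cofibrant objects. Write $(-)^f$ for fibrant replacement. The enrichment gives the *adjoint assembly map*
$$\Phi c\longrightarrow\Omega^J(\Phi\Sigma^Jc)^f.\tag{2}$$

**Theorem B.** *Suppose that (2) is a weak equivalence in $\mathcal D^H$ for every $H\le G$ and every cofibrant $c\in\mathcal C^H$. Then $\Phi$ sends pointwise cofibrant cocartesian cubes to cartesian cubes.*

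This is [DM, Theorem 3.23] without the assumption that each $\mathcal D^H$ is locally finitely presentable. As in that proof, $\Phi$ is applied after cofibrant replacement. If $\Phi$ preserves all weak equivalences, no replacement is needed. For $J=G$, the conclusion is that $\Phi$ is $G$-linear.

Like [DM], we use Rezk's double cube $X_{U\cup V}$ [Re] to factor the assembly map through a cartesian cube, an idea going back to Goodwillie [Go]. Dotto and Moi iterate this factorization and commute a sequential homotopy colimit with a homotopy limit. Hilman and Linskens [HL] develop a parametrised ∞-categorical form of that method. Here one factorization suffices. For nonequivariant squares, a proof without iteration is in [Lu, 1.4.2.13].

### 4.2 Two lemmas

The weight $W$ is supported: a chain $S_0\subseteq\dots\subseteq S_n$ has support $S_n$ if $S_0\neq\emptyset$, and support $T$ otherwise. For $U\ne\emptyset$ the poset $Q_U$ has a greatest or a least element, so $W_U$ is $G_U$-contractible. Since $W_\emptyset$ is empty, $\{W,-\}$ depends only on the restriction of a cube to $P_0$.

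**Lemma 3.** *Let $Z$ be a fibrant cube.*

1. *$Z$ is cartesian if and only if $Z_\emptyset\to\{W,Z\}$ is a weak equivalence.*
2. *The cube $\widetilde Z_V=\{W,Z_{(-)\cup V}\}$ is fibrant and cartesian.*

*Proof.* A product of supported weights on $P$ is supported, by taking unions of supports.

For part 1, we have $\mathrm{holim}_{P_0}Z=\{A,Z\}$ for the supported weight $A_U=N\{S:\emptyset\ne S\subseteq U\}$. The projections $W\leftarrow W\times A\to A$ are weak equivalences, since all three weights are empty at $\emptyset$ and equivariantly contractible elsewhere. Lemma 2 turns them into weak equivalences under $Z_\emptyset=\{*,Z\}$.

For part 2, fibrancy follows from (Res) and Lemma 2 for the groups $G_V$. A natural family of maps out of $W_U\times W_V$, with target depending only on $U\cup V$, is the same as its restriction to the diagonal $U=V$. The inverse correspondence uses $W_U\times W_V\subseteq W_{U\cup V}\times W_{U\cup V}$. Hence
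$$\{W,\widetilde Z\}=\int_{U,V}Z_{U\cup V}^{\,W_U\times W_V}\cong\{W\times W,Z\}.$$
The map from $\widetilde Z_\emptyset=\{W,Z\}$ is induced by a projection $W\times W\to W$. It is a weak equivalence by Lemma 2. ∎

For a pointwise cofibrant cube $X$, define a $G$-diagram on $P_0\times P$ by
$$K(U,V)=\operatorname*{hocolim}_{S\in Q_U}X_{S\cup V}.$$

**Lemma 4.** *The diagram $K$ is pointwise cofibrant. The canonical map $\varepsilon\colon K(U,V)\to X_{U\cup V}$ is a weak equivalence in $\mathcal C^{G_U\cap G_V}$ whenever $(U,V)\ne(T,\emptyset)$.*

*Proof.* Fix $(U,V)$ and work with the group $G_U\cap G_V$. Define a weight on $P^{op}$ by
$$B_R=N\{S\in Q_U:R\subseteq S\cup V\}^{op}.$$
It is supported, since a chain with least element $S_0$ has support $S_0\cup V$. We have $K(U,V)=B\otimes_PX$, because both are realizations of the simplicial object with terms $\coprod_{S_0\subseteq\dots\subseteq S_n}X_{S_0\cup V}$. So $K(U,V)$ is cofibrant.

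Let $B'_R$ be a point if $R\subseteq U\cup V$, and empty otherwise. This weight is supported, $B'\otimes_PX=X_{U\cup V}$, and $\varepsilon$ is induced by $B\to B'$.

If $R\not\subseteq U\cup V$, both weights are empty at $R$. Otherwise the poset defining $B_R$ has greatest element $U$ when $U\ne T$. It has least element $R\setminus V$ when $U=T$ and $V\neq\emptyset$. So $B\to B'$ is a weak equivalence, and Lemma 2 applies. ∎

At the remaining index $(T,\emptyset)$, the map $\varepsilon$ is a weak equivalence exactly when $X$ is cocartesian.

### 4.3 Proof of Theorem B

Let $X$ be pointwise cofibrant and cocartesian. There are maps of $G$-diagrams on $P_0\times P$
$$W_U\otimes X_V\xrightarrow{\ \iota\ }K(U,V)\xrightarrow{\ \pi\ }(\omega\Sigma^JX_V)_U .$$
The map $\iota$ is induced by the maps $X_V\to X_{S\cup V}$. At $U=T$, the map $\pi$ collapses to zero all terms $X_{S\cup V}$ with $S\ne\emptyset$. It vanishes on $K(U,V)$ for $U\neq T$, because then $\emptyset\notin Q_U$, so it is natural in $U$. At $U=T$ the composite $\pi\iota$ is the quotient map $W_T\otimes X_V\to\Sigma^JX_V$.

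By Theorem A, choose fibrant replacements $\Phi X\to Z$ and $\Phi\Sigma^JX\to Z'$, and a trivial cofibration $\Phi K\to K'$ with $K'$ fibrant. The diagrams $Z_{U\cup V}$ and $(\omega Z'_V)_U$ are fibrant by (Res). So $\Phi\varepsilon$ and $\Phi\pi$ extend to maps of $G$-diagrams
$$\varepsilon'\colon K'(U,V)\to Z_{U\cup V},\qquad \pi'\colon K'(U,V)\to(\omega Z'_V)_U .$$
The map $\varepsilon$ is a weak equivalence of pointwise cofibrant diagrams, by Lemma 4 and the hypothesis on $X$. Hence $\varepsilon'$ is a weak equivalence.

Put $Y_V=\{W,K'(-,V)\}$. By Lemma 2, $\varepsilon'$ induces a weak equivalence $Y\to\widetilde Z$. So $Y$ is cartesian by Lemma 3.

The maps
$$W_U\otimes\Phi X_V\to\Phi(W_U\otimes X_V)\xrightarrow{\Phi\iota}\Phi K(U,V)\to K'(U,V)$$
are adjoint to a map of cubes $\Phi X\to Y$. Together with $\pi'$, this gives
$$\Phi X\longrightarrow Y\longrightarrow\Omega^JZ'.$$
Since $\pi\iota$ is the quotient map, the composite at $V$ is exactly (2) for $c=X_V$ and $H=G_V$. By hypothesis it is a weak equivalence. Thus $\Phi X$ is a retract of $Y$ in the homotopy category of cubes.

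By Lemma 2, the comparison map of Lemma 3(1) defines a natural transformation between functors $\mathrm{Ho}(\mathcal D^P_G)\to\mathrm{Ho}(\mathcal D^G)$. It is invertible at $Y$, and hence at every retract of $Y$. So $\Phi X$ is cartesian. ∎

### 4.4 The Wirthmüller isomorphism

**Corollary.** *Under the hypothesis of Theorem B, let $(c_x)_{x\in J}$ be a cofibrant family. Then $\Phi(\bigvee_xc_x)\to\prod_x(\Phi c_x)^f$ is a weak equivalence in $\mathcal D^G$.*

*Proof.* We use the cube of [DM, §3.2]. Let $X^x$ be the $G_x$-cube with $c_x$ at $\emptyset$ and at $\{x\}$, joined by the identity, and zero elsewhere. Then $X^x_S=X^x_{S\cup\{x\}}$. Lemma 4 at $(T,\{x\})$ shows that $\mathrm{hocolim}_{P_1}X^x$ is cofibrant and weakly equivalent to zero.

The functor $\bigvee_J$ is left adjoint to reindexing along $J\to *$, so it is left Quillen. It commutes with homotopy colimits. Hence $X=\bigvee_xX^x$ is pointwise cofibrant and cocartesian, and $\Phi X$ is cartesian by Theorem B.

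On $P_0$, the diagram $\Phi X$ has a fibrant replacement with $(\Phi c_x)^f$ at $\{x\}$ for $x\in J$, and zero elsewhere. Each $W_{\{x\}}$ is a point, so applying $\{W,-\}$ gives the stated product. ∎

For genuine orthogonal spectra, $(\Sigma^J,\Omega^J)$ is a Quillen equivalence [MM, Chapter III], so Theorem B applies to the identity functor. Taking $J=G/H$ in the corollary gives the Wirthmüller equivalence $G_+\wedge_HE\simeq F_H(G_+,E^f)$ for every cofibrant $H$-spectrum $E$.
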